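\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Closed flows with prescribed tangent flows]
{A short construction of closed mean curvature flows with prescribed tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lee, Sun, and Zhao proved that every nonflat embedded shrinker which is closed, asymptotically conical, or the product of one of these with a Euclidean space models a first-time singularity of a closed embedded mean curvature flow. We give a short proof. One linear estimate and the contraction mapping principle replace the Wa\.zewski box argument, pseudolocality, and the nonlinear a priori estimates. The proof allows additional forces. For the unforced flow, it also realizes every decaying eigenmode as the first-order asymptotics.
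\end{abstract}
\maketitle

\section{Introduction}

Blow-ups of a mean curvature flow at a fixed singular point shrink self-similarly. This paper concerns the converse problem of finding a closed flow whose blow-up is a given self-similar solution.

All hypersurfaces are smooth and properly embedded unless stated otherwise. Given a unit normal $\nu$, we write $A=-\na\nu$ and $H=\operatorname{tr}A$, so that $\vec H=H\nu$. A family of hypersurfaces with normal velocity $V\nu$ is a mean curvature flow if $V=H$. A hypersurface $\Sigma^n\subset\RR^{n+1}$ is a shrinker if $\vec H+x^\perp/2=0$, that is, if
\[
\Sigma_t:=\sqrt{-t}\,\Sigma,\qquad t<0,
\]
is a mean curvature flow. It is asymptotically conical if, as $t\uparrow0$, $\Sigma_t$ converges in $C^\infty_{\rm loc}(\RR^{n+1}\setminus\{0\})$ with multiplicity one to the cone $\cC$ over a closed embedded hypersurface $\Lambda\subset S^n$. We consider three kinds of shrinkers:
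\begin{equation}\label{list}\tag{$\dagger$}
\begin{minipage}{0.8\textwidth}
\begin{enumerate}
\item closed ones;
\item asymptotically conical ones;
\item products $\RR^\ell\times\Sigma'$ with $\Sigma'$ of type (1) or (2).
\end{enumerate}
\end{minipage}
\end{equation}
Our purpose is to give a short proof of the following theorem of Chen, Lee, Sun, and Zhao \cite[Theorem 1.2]{CLSZ}. Type (2) was first treated by Lee and Zhao \cite{LZ}.

\begin{thm}\label{thm:main}
For every nonflat shrinker $\Sigma^n\subset\RR^{n+1}$ in \eqref{list}, there is a smooth closed embedded hypersurface in $\RR^{n+1}$ whose mean curvature flow has, at its first singular time, a tangent flow equal to $(\sqrt{-t}\,\Sigma)_{t<0}$ with multiplicity one.
\end{thm}

As in \cite{CLSZ}, products are reached through flows with an additional force. We consider the equation
\begin{equation}\label{e:forced}
V=H+\Phi,\qquad \Phi=\Phi_0(x,t,\nu)+\pair{\Phi_1(x,t,\nu),A},\qquad \Phi_1(0,0,\cdot)=0.
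\end{equation}
Here $A$ is viewed as a symmetric matrix on $\RR^{n+1}$ with $A\nu=0$. The scalar $\Phi_0$ and the matrix $\Phi_1$ are smooth for $(x,t)$ near $(0,0)$ and $\nu\in S^n$. They need not be small.

\begin{thm}[Forced realization]\label{thm:forced}
Let $\Sigma$ be of type (1) or (2), let $\Phi$ be as in \eqref{e:forced}, and let $U$ be a neighborhood of $0\in\RR^{n+1}$. There are $\delta>0$ and a smooth solution $(M_t)_{-\delta\le t<0}$ of \eqref{e:forced}, consisting of closed embedded hypersurfaces in $U$, such that
\[
\sigma^{-1}M_{\sigma^2t}\longrightarrow\sqrt{-t}\,\Sigma\qquad\text{as }\sigma\downarrow0,
\]
locally smoothly on $\{t<0\}$ and with multiplicity one. Moreover, $|A|\le C(|x|^2-t)^{-1/2}$ on $M_t$. In particular, if $\Sigma$ is nonflat, then the flow becomes singular at time $0$, and only at the origin.
\end{thm}

The forced theorem of \cite{CLSZ} is stated under hypotheses adapted to the construction there, including an exterior curvature estimate, and we do not reproduce that formulation. The class \eqref{e:forced} contains both forces to which it is applied, so we recover both applications.

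\begin{thm}[Riemannian ambient manifolds]\label{thm:riem}
Let $p$ be a point of a Riemannian manifold $(\bar M^{n+1},\bar g)$, and let $\Sigma\subset T_p\bar M$ be a nonflat shrinker of type (1) or (2). Some closed embedded mean curvature flow in $\bar M$ has a first-time singularity at $p$ whose tangent flow, in normal coordinates, is $(\sqrt{-t}\,\Sigma)_{t<0}$ with multiplicity one.
\end{thm}

\begin{thm}[Rotationally symmetric realization]\label{thm:rot}
Let $\Sigma^n$ be a nonflat shrinker of type (1) or (2), and let $\ell\ge1$. Some closed embedded $SO(\ell+1)$-invariant mean curvature flow in $\RR^n\times\RR^{\ell+1}$ first becomes singular along a single orbit. At each point of this orbit the tangent flow has multiplicity one and is modeled on a rotation of $\Sigma\times\RR^\ell$.
\end{thm}

The construction also controls the rate at which the model is approached. Let
\[
L=\Delta_\Sigma-\tfrac12\pair{y,\na_\Sigma\,\cdot\,}+|A_\Sigma|^2+\tfrac12
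\qquad\text{on}\qquad
L^2_W=L^2\big(\Sigma,e^{-|y|^2/4}d\mathcal H^n\big).
\]
In \cite{CLSZ}, eigenfunctions of $-L$ with eigenvalue in $(0,1/2)$ are realized as leading terms of the rescaled flow. Without a force, we can allow every positive eigenvalue.

\begin{thm}[Prescribed first-order asymptotics]\label{thm:first}
In the setting of Theorem \ref{thm:forced}, let $\varphi\in L^2_W$ be an eigenfunction with $L\varphi=-\lambda\varphi$ and $\lambda>0$. Assume that $\Phi=0$ or that $\lambda<1/2$. Then the flow can be chosen so that, for some $c_0>0$, some $\mu>\lambda$, and all large $\tau$, the hypersurface $e^{\tau/2}M_{-e^{-\tau}}$ contains the normal graph of a function $v(\cdot,\tau)$ over $\Sigma\cap B_{c_0e^{\tau/2}}$ with
\begin{equation}\label{e:first}
|v(y,\tau)-e^{-\lambda\tau}\varphi(y)|\le Ce^{-\mu\tau}(1+|y|)^{2\mu+1}.
\end{equation}
In particular, $\|\chi_\tau v(\cdot,\tau)-e^{-\lambda\tau}\varphi\|_{L^2_W}=o(e^{-\lambda\tau})$ for any cutoffs $0\le\chi_\tau\le1$ supported in $B_{c_0e^{\tau/2}}$ and equal to one on the ball of half the radius.
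\end{thm}

The proofs in \cite{LZ,CLSZ} use the Wa\.zewski box argument, following Angenent--Vel\'azquez \cite{AV} and Stolarski \cite{Sto}. They run the nonlinear flow from a family of initial hypersurfaces and select one member by a degree argument. This requires pseudolocality, barriers for both the graph function and its gradient, a global improvement of $C^2$ bounds, and an analysis of exit times. None of these steps is needed here.

Our argument is instead a perturbation in weighted spaces, in the spirit of the construction of singular minimal surfaces by Caffarelli--Hardt--Simon \cite{CHS}. Three recent works are close to it. Ghosh \cite[Section 3.2]{Gh} points out that a Fredholm theory with the weights used below would allow asymptotically conical singularities to be constructed by parabolic gluing. Chen \cite{Ch} constructs flows out of conical singularities from a right inverse and a contraction, with expanders in place of shrinkers. Wheeler \cite{Wh} closes up rotationally symmetric conical shrinkers of fourth-order flows by means of a global linear inverse. The last two works couple an inner and an outer linear problem, with bounds that are uniform in a small parameter. We need neither the coupling nor the uniformity.

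\subsection{Proof ideas}

We work in the unrescaled variables. Fix closed hypersurfaces $N_t$ which equal $\Sigma_t$ in the unit ball and whose error $E=V-H$ vanishes at the \emph{final} time $t=0$. We look for the flow as a normal graph over $N_t$ of size $O(\rho^k)$, where $\rho=(|x|^2-t)^{1/2}$ and $k>1$. Any such graph has the required blow-up.

The main observation is that the equation has to hold only for $t$ close to $0$, so its right-hand side may be changed freely at earlier times. We use this twice.
\begin{itemize}
\item The solution of the linearized equation is $O(\rho^k)$ provided the right-hand side satisfies finitely many linear conditions. These conditions can be arranged by a change away from $t=0$.
\item The error $E$ becomes small when it is cut off to a short final time interval.
\end{itemize}
Thus $N_t$ and the linearized operator are fixed once and for all, and the contraction mapping principle applies directly.

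The second use is borrowed from Hamilton's proof of short-time existence \cite{Ham}, with the final time in place of the initial one. The barrier in Lemma \ref{l:barrier} is the two-term barrier of \cite{Sto,LZ,CLSZ}, written in unrescaled variables and applied only to a linear equation. The reductions in Section \ref{s:reductions} are those of \cite{CLSZ}. No result of these papers is assumed. The parabolic theory we quote is linear and classical: solvability on closed manifolds, the maximum principle, and interior estimates.

Section \ref{s:pre} sets up the graph equation and reduces Theorems \ref{thm:main}, \ref{thm:riem}, and \ref{thm:rot} to Theorem \ref{thm:forced}. Section \ref{s:barrier} contains the barrier and the interior estimates. We solve the linearized equation in Section \ref{s:linear}, prove Theorem \ref{thm:forced} in Section \ref{s:fixed}, and prove Theorem \ref{thm:first} in Section \ref{s:first}. The hypersurfaces $N_t$ are constructed in Appendix \ref{s:cap}.

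\section{Preliminary}\label{s:pre}

\subsection{Shrinkers and linearization}

From now on $\Sigma$ is of type (1) or (2). Then $|A_\Sigma|$ is bounded and $\Sigma$ has polynomial volume growth. Put $\Sigma_0=\emptyset$ in case (1) and $\Sigma_0=\cC\setminus\{0\}$ in case (2). Away from the origin, the family $\Sigma_t$ is smooth up to and including $t=0$. Indeed, it is locally a graph whose spatial derivatives converge as $t\uparrow0$, and the flow equation expresses the time derivatives in terms of these.

The shrinker equation gives $(\Delta-\frac12\pair{y,\na\,\cdot\,})|y|^2=2n-|y|^2$. Multiplying by $w^2e^{-|y|^2/4}$, integrating by parts, and using Cauchy's inequality, we obtain the well-known estimate
\begin{equation}\label{e:moment}
\big\||y|w\big\|_{L^2_W}^2\le 4n\|w\|_{L^2_W}^2+16\|\na w\|_{L^2_W}^2
\end{equation}
for $w$ in the weighted Sobolev space $H^1_W$; cf.\ \cite[Appendix B]{BW}. Together with Rellich's theorem, it shows that $H^1_W\subset L^2_W$ is compact. Hence $L^2_W$ has an orthonormal basis $\{\varphi_j\}$ with
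\[
L\varphi_j=-\lambda_j\varphi_j,\qquad \lambda_1\le\lambda_2\le\cdots\to\infty.
\]

On any smooth family of hypersurfaces, $\partial_t$ denotes the time derivative along the normal motion, and
\[
P:=\partial_t-\Delta-|A|^2.
\]
On $\Sigma_t$, set $y=x/\sqrt{-t}$ and $\tau=-\log(-t)$. A point with fixed $y$ has tangential velocity $-y^T/(2\sqrt{-t})$. Therefore
\begin{equation}\label{e:rescale}
u(x,t)=e^{-\tau/2}v(y,\tau)\qquad\Longrightarrow\qquad (\partial_\tau-L)v=e^{-\tau/2}Pu.
\end{equation}

\subsection{The capped shrinker and weighted spaces}\label{s:spaces}

The following elementary lemma is proved in Appendix \ref{s:cap}.

\begin{lem}\label{l:cap}
There are $T\in(0,1)$ and a smooth family $(N_t)_{-T\le t<0}$ of closed embedded hypersurfaces, contained in a fixed ball, such that:
\begin{enumerate}
\item $N_t\cap B_1=\Sigma_t\cap B_1$;
\item in $\RR^{n+1}\setminus\{0\}$, the family extends to a smooth family of properly embedded hypersurfaces for $-T\le t\le0$;
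\item the error $E:=V-H$ of $N_t$ vanishes in $B_1$ and at $t=0$.
\end{enumerate}
\end{lem}

Fix this family and a unit normal $\nu$ along it, and give $\Sigma$ the corresponding normal. Set
\[
\cN=\{(x,t):-T\le t<0,\ x\in N_t\},\qquad \rho(x,t)=(|x|^2-t)^{1/2}.
\]
For $z=(x,t)$ and $z'=(x',t')$, let $d(z,z')=|x-x'|+|t-t'|^{1/2}$. The function $\rho$ is bounded on $\cN$ and is $1$-Lipschitz for $d$. Constants denoted by $C$ may depend on $\Sigma$, $\cN$, $\Phi$, and the exponents of the weights.

The geometry of $\cN$ is uniformly bounded at scale $\rho$. Indeed, if $\rho(z)$ is small, then parabolic dilation by $1/\rho(z)$ maps $\cN\cap\{\rho(z)/2\le\rho\le2\rho(z)\}$ into the fixed compact set
\[
\{(x,t):t\le0,\ x\in\Sigma_t,\ 1/2\le\rho\le2\},
\]
near which $\Sigma_t$ is smooth. The remaining points $z$ lie in a compact part of the extended family in Lemma \ref{l:cap}. Hence there is a small $c>0$ with the following property.
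\begin{equation}\label{e:charts}
\begin{minipage}{0.84\textwidth}
For every $z=(x,t)\in\cN$, after dilation by $1/\rho(z)$, the part of $\cN$ within distance $4c$ of $z$ is a single time-dependent graph over $T_xN_t$. It has small slope, and all its derivatives are bounded independently of $z$.
\end{minipage}
\end{equation}
We also take $c$ so small that $(4c\rho)^2<T/2$ on $\cN$. Note that $|A|+|V|\le C/\rho$.

For $\gamma\in\RR$, let $Y_\gamma$ be the Banach space of functions on $\cN$ for which
\[
\|f\|_\gamma:=\sup_{\cN}\rho^{-\gamma}|f|
+\sup_{0<d(z,z')\le\rho(z)/2}\rho(z)^{\frac12-\gamma}\,\frac{|f(z)-f(z')|}{d(z,z')^{1/2}}
\]
is finite. Tensors are measured through their components in $\RR^{n+1}$. Let $X_k$ be the Banach space of functions that are $C^2$ in space and $C^1$ in time and have finite norm
\[
\|u\|_{X_k}:=\|u\|_k+\|\na u\|_{k-1}+\|\na^2u\|_{k-2}+\|\partial_tu\|_{k-2}.
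\]
We have $\|ff'\|_{\gamma+\gamma'}\le C\|f\|_\gamma\|f'\|_{\gamma'}$. Since $\rho$ is bounded, $Y_\gamma$ embeds in $Y_{\gamma'}$ when $\gamma\ge\gamma'$.

We fix two cutoff functions with values in $[0,1]$. The first, $\chi\in C_c^\infty(B_1)$, equals one on $B_{1/2}$. The second, $\theta\in C^\infty(\RR)$, vanishes on $(-\infty,-1]$ and equals one on $[-1/2,\infty)$. We write $\theta_s(t)=\theta(t/s)$ for $0<s<T$. Then, for each $\gamma$,
\begin{equation}\label{e:error}
\|\theta_sE\|_\gamma\le Cs^{1/2}.
\end{equation}
To see this, note that $E$ is supported where $\rho\ge1$, is smooth up to $t=0$, and satisfies $|E|\le C|t|$. So $|\theta_sE|\le Cs$, and the first derivatives of $\theta_sE$ in space and time are bounded independently of $s$. The values of $\theta_sE$ at two points at distance $d$ therefore differ by at most $C\min\{s,d\}\le Cs^{1/2}d^{1/2}$.

\subsection{Forced mean curvature flow}

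Scaling makes the force small. For $\ep>0$, put
\[
\Phi^\ep=\ep\,\Phi_0(\ep x,\ep^2t,\nu)+\pair{\Phi_1(\ep x,\ep^2t,\nu),A}.
\]
If $M_t$ solves $V=H+\Phi^\ep$, then $\ep M_{t/\ep^2}$ solves \eqref{e:forced}.

Given a function $u$ on $\cN$, let $\nu_u$, $A_u$, $H_u$, $V_u$, and $\Phi^\ep[u]$ be the corresponding quantities for the normal graphs $\{x+u\nu:x\in N_t\}$, regarded as functions on $\cN$. Define $Q(u)$ by
\begin{equation}\label{e:graph}
V_u-H_u=E+Pu+Q(u).
\end{equation}

\begin{lem}[Nonlinear terms]\label{l:nonlinear}
For every $k\ge1$ there is $\eta_0\in(0,1/2)$ such that the following holds whenever $\|u\|_{X_k},\|w\|_{X_k}\le\eta_0$ and $0<\ep\le\eta_0$. The normal graphs of $u$ are embedded, $|A_u|\le C/\rho$, $Q(0)=0$, and
\begin{gather}
\|Q(u)-Q(w)\|_{2k-3}\le C\big(\|u\|_{X_k}+\|w\|_{X_k}\big)\|u-w\|_{X_k},\label{e:Q}\\
\|\Phi^\ep[u]\|_0\le C\ep,\qquad
\|\Phi^\ep[u]-\Phi^\ep[w]\|_0\le C\ep\|u-w\|_{X_k}.\label{e:Phi}
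\end{gather}
\end{lem}

\begin{proof}
If two normal segments of $N_t$ of length at most $\eta_0\rho$ meet, then their base points lie in one of the graphs in \eqref{e:charts}. These graphs have tubular neighborhoods of a uniform size. So for small $\eta_0$ the base points coincide, and the graphs of $u$ are embedded.

Put $\xi=(I-uA)^{-1}\na u$ and $\omega=(1+|\xi|^2)^{1/2}$, and let $\{e_i\}$ be an orthonormal frame on $N_t$. Differentiating $x+u\nu$, with $\na\nu=-A$ and $\partial_t\nu=-\na V$, gives the normal, velocity, metric, and second fundamental form of the graph:
\begin{gather*}
\omega\,\nu_u=\nu-\xi,\qquad
\omega V_u=V+\partial_tu+u\pair{\na V,\xi},\qquad
g_{ij}=\big((I-uA)^2\big)_{ij}+u_iu_j,\\
\omega\,h_{ij}=A_{ij}+u_{ij}-u(A^2)_{ij}+\pair{u_iAe_j+u_jAe_i+u(\na_iA)e_j,\ \xi}.
\end{gather*}
To first order in $u$ we have $V_u=V+\partial_tu$ and $H_u=g^{ij}h_{ij}=H+\Delta u+|A|^2u$. Thus $Q$ has no constant or linear part.

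The same formulas show that $\nu_u$, $\rho A_u$, and $\rho V_u$ are fixed smooth functions of
\[
\mathbf a=\Big(\rho,\frac x\rho,\frac t{\rho^2},\nu,\rho A,\rho^2\na A,\rho V,\rho^2\na V\Big)
\quad\text{and}\quad
\mathbf j(u)=\Big(\frac u\rho,\na u,\rho\na^2u,\rho\,\partial_tu\Big),
\]
as long as $|\mathbf j(u)|$ is small. By \eqref{e:charts}, $\mathbf a\in Y_0$. Also $\|\mathbf j(u)\|_{k-1}\le C\|u\|_{X_k}$, and $Y_{k-1}$ embeds in $Y_0$. Hence any smooth function of $(\mathbf a,\mathbf j(u),\mathbf j(w))$ is bounded in $Y_0$.

Now $Q(u)=\rho^{-1}q(\mathbf a,\mathbf j(u))$, where $q$ is smooth and vanishes to second order at $\mathbf j=0$. By Taylor's formula, $Q(u)-Q(w)$ is a finite sum of products of four factors: $\rho^{-1}$, a smooth function of $(\mathbf a,\mathbf j(u),\mathbf j(w))$, a component of $\mathbf j(u)$ or $\mathbf j(w)$, and a component of $\mathbf j(u-w)$. Their weights add up to $-1+0+2(k-1)=2k-3$. This proves \eqref{e:Q}.

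Finally, with $\sigma=\ep\rho$,
\[
\Phi_1\big(\ep(x+u\nu),\ep^2t,\nu_u\big)=\Phi_1\Big(\sigma\,\frac{x+u\nu}{\rho},\ \sigma^2\frac{t}{\rho^2},\ \nu_u\Big).
\]
The right side vanishes at $\sigma=0$, so it is $\ep\rho$ times a smooth function of $(\ep,\mathbf a,\mathbf j(u))$. The factor $\rho$ combines with $A_u$. Hence $\Phi^\ep[u]=\ep\,p(\ep,\mathbf a,\mathbf j(u))$, with $p$ smooth up to $\ep=0$, and \eqref{e:Phi} follows.
\end{proof}

\subsection{Rotationally symmetric and Riemannian mean curvature flows}\label{s:reductions}

We now deduce the other realization theorems from Theorem \ref{thm:forced}.

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Write $x=(x',x_{n+1})\in\RR^n\times\RR$. The map
\[
\Psi(x,e)=\big(x',(1+x_{n+1})e\big)
\]
is a diffeomorphism from $B_{1/2}\times S^\ell$ onto an open subset of $\RR^n\times\RR^{\ell+1}$. If the hypersurfaces $M_t\subset B_{1/2}$ are closed and embedded, then so are $\Psi(M_t\times S^\ell)$. The latter have normal velocity $V$ and mean curvature $H-\ell\nu_{n+1}/(1+x_{n+1})$. Apply Theorem \ref{thm:forced} with
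\[
U=B_{1/2},\qquad \Phi_0=-\frac{\ell\,\nu_{n+1}}{1+x_{n+1}},\qquad\Phi_1=0.
\]
Then $\Psi(M_t\times S^\ell)$ is an invariant mean curvature flow. It is smooth for $t<0$, and its curvature stays bounded away from the orbit $\{0\}\times S^\ell$. At each point $(0,e)$ the differential of $\Psi$ is an isometry. The blow-up at $\Psi(0,e)$ is therefore the image of $\sqrt{-t}\,\Sigma\times\RR^\ell$ under this isometry, with multiplicity one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For types (1) and (2), use Theorem \ref{thm:forced} with $\Phi=0$. For type (3), the factor $\Sigma'$ is nonflat. Apply Theorem \ref{thm:rot} to $\Sigma'$ and rotate the resulting flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
Work in a normal coordinate ball $U$ centered at $p$. Let $w$ be the Euclidean signed distance to $M_t$, so that $Dw=\nu$, $D^2w=-A$, and $\partial w/\partial t=-V$ on $M_t$. The zero set of $w$ moves by $\bar g$-mean curvature exactly when, on this set,
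\[
\frac{\partial w}{\partial t}=G^{ij}\big(\partial_i\partial_jw-\bar\Gamma^l_{ij}\partial_lw\big),
\qquad
G^{ij}(x,\nu)=\bar g^{ij}-\frac{\bar g^{ia}\bar g^{jb}\nu_a\nu_b}{\bar g^{ab}\nu_a\nu_b}.
\]
Since $\pair{G(0,\nu),A}=H$, this is \eqref{e:forced} with $\Phi_0=G^{ij}\bar\Gamma^l_{ij}\nu_l$ and $\Phi_1=G(x,\nu)-G(0,\nu)$. So Theorem \ref{thm:forced} applies.
\end{proof}

\section{Barrier function and interior estimates}\label{s:barrier}

The barrier will carry a bound from the region where $|x|$ is at most a multiple of $\sqrt{-t}$ to the rest of $\cN$, including the cap.

\begin{lem}[Barrier; cf.\ {\cite[Section 6.2]{Sto}}]\label{l:barrier}
For every $k>1$ there is $B\ge1$ such that $b:=|x|^k+Bt|x|^{k-2}$ satisfies
\[
\tfrac12|x|^k\le b\le|x|^k\quad\text{and}\quad Pb\ge|x|^{k-2}
\qquad\text{on }\ \Omega:=\cN\cap\{|x|^2\ge2B|t|\}.
\]
\end{lem}

\begin{proof}
The bounds on $b$ follow from $B|t|\le|x|^2/2$. A function $F(x)$ on $\RR^{n+1}$ satisfies
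\[
(\partial_t-\Delta)F=E\pair{DF,\nu}-\operatorname{tr}_{TN_t}D^2F.
\]
Since $|E|+|A|\le C/|x|$, there is $C_0$ such that $\big|P|x|^\gamma\big|\le C_0|x|^{\gamma-2}$ for $\gamma\in\{k,k-2\}$ and $x\ne0$. Thus, on $\Omega$,
\[
Pb=B|x|^{k-2}+P|x|^k+Bt\,P|x|^{k-2}\ge\big(B-\tfrac32C_0\big)|x|^{k-2}.
\]
Take $B=1+\frac32C_0$.
\end{proof}

For $z=(x,t)$, let $D_r(z)=\{(x',t')\in\cN:|x'-x|<r,\ t-r^2<t'\le t\}$.

\begin{lem}[Interior estimates]\label{l:interior}
Let $u$ be locally of parabolic H\"older class $C^{2,1/2}$ on $\cN$, and assume that $u=0$ for $t\le-T/2$. For $z\in\cN$ and $0<r\le c\rho(z)$,
\begin{equation}\label{e:local}
|u(z)|+r|\na u(z)|\le C\Big(r^{-n-2}\int_{D_r(z)}u^2\,d\mathcal H^n\,dt\Big)^{1/2}+Cr^2\sup_{D_r(z)}|Pu|.
\end{equation}
Moreover,
\begin{equation}\label{e:schauder}
\|u\|_{X_k}\le C\Big(\sup_\cN\rho^{-k}|u|+\|Pu\|_{k-2}\Big).
\end{equation}
\end{lem}

\begin{proof}
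It is enough to consider centers $z$ with $t\ge-T/2$. Dilate by $1/r$ and use the graph coordinates in \eqref{e:charts}. Then $P$ becomes a uniformly parabolic operator on a backward cylinder $D$ of fixed size, and its coefficients have uniformly bounded derivatives. On the cylinder $D'$ of half the size, the classical interior estimates \cite[Chapters IV, VI, and VII]{Lie} state that
\[
\sup_{D'}\big(|u|+|Du|\big)\le C\big(\|u\|_{L^2(D)}+\sup_D|Pu|\big),\qquad
\|u\|_{C^{2,1/2}(D')}\le C\big(\sup_D|u|+\|Pu\|_{C^{0,1/2}(D)}\big).
\]
The first is \eqref{e:local}. The second, with $r=c\rho(z)$, bounds the supremum terms in $\|u\|_{X_k}$ and the H\"older quotients of pairs for which $d/\rho$ is small. The other H\"older quotients are bounded by the supremum terms.
\end{proof}

\section{The linearized equation}\label{s:linear}

The next proposition is the main step of the proof. It imposes no condition on $f$, and in return it solves the equation only near $t=0$.

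\begin{prop}[Right inverse near the singular time]\label{p:linear}
Let $k>1$, and assume that $\mu:=(k-1)/2$ is not an eigenvalue of $-L$. There are $\delta_0>0$ and a bounded linear map $\cG\colon Y_{k-2}\to X_k$ such that, for every $f\in Y_{k-2}$,
\[
P\cG f=f\qquad\text{on }\ \cN\cap\{t\ge-\delta_0\}.
\]
\end{prop}

\begin{proof}
Let $Z\subset Y_{k-2}$ be the subspace of functions that vanish for $t\le-T/2$. Since $N_t$ is closed and smooth for $t<0$, each $f\in Z$ determines a unique solution $u=u_f$ of
\[
Pu=f\ \text{ on }\cN,\qquad u(\cdot,-T)=0.
\]
It is locally $C^{2,1/2}$, depends linearly on $f$, and vanishes on any initial time interval on which $f$ vanishes. Write $|f|_*=\sup\rho^{2-k}|f|$. In Steps 1--3 we normalize $|f|_*\le1$.

\medskip
\noindent\emph{Step 1: A crude bound.}
Choose $K\ge0$ with $|A|^2\le K/|t|$. Then
\[
P|t|^{-K-1}\ge|t|^{-K-2}\ge|t|^{-1},\qquad\text{while}\qquad |f|\le C\rho^{-2}\le C|t|^{-1}.
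\]
The maximum principle gives $|u|\le C|t|^{-K-1}$. Applying \eqref{e:local} with $r=c\sqrt{-t}$, we get
\begin{equation}\label{e:crude}
|u|+|\na u|\le C|t|^{-K-2}.
\end{equation}

\medskip
\noindent\emph{Step 2: Finitely many conditions.}
Since $N_t=\Sigma_t$ on the support of $\chi$, we may define a function $v$ on $\Sigma$ by $\chi u=e^{-\tau/2}v(y,\tau)$. It has compact support for each $\tau$, and we extend it by zero to $\tau\le-\log T$. By \eqref{e:rescale},
\[
(\partial_\tau-L)v=\psi:=e^{-\tau/2}\big(\chi f+u(\partial_t-\Delta)\chi-2\pair{\na\chi,\na u}\big).
\]
We have $\rho^2=e^{-\tau}(1+|y|^2)$, and the derivatives of $\chi$ vanish on $B_{1/2}$. So \eqref{e:crude} gives
\[
|\psi|\le e^{-\mu\tau}(1+|y|^2)^{\frac{k-2}2}+Ce^{(K+2)\tau}\,\mathbf 1_{\{|y|\ge e^{\tau/2}/2\}}.
\]
The $L^2_W$ norm of the indicator function is at most $C\exp(-e^\tau/64)$. Hence
\begin{equation}\label{e:source}
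\|\psi(\tau)\|_{L^2_W}\le Ce^{-\mu\tau}.
\end{equation}

The coefficients $v_j=\pair{v,\varphi_j}_{L^2_W}$ and $\psi_j=\pair{\psi,\varphi_j}_{L^2_W}$ satisfy $v_j'=-\lambda_jv_j+\psi_j$, so
\begin{equation}\label{e:duhamel}
v_j(\tau)=\int_{-\infty}^\tau e^{-\lambda_j(\tau-\tau')}\psi_j(\tau')\,d\tau'.
\end{equation}
Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues less than $\mu$, so that $\lambda_{m+1}>\mu$. Define a linear map $\beta\colon Z\to\RR^m$ by
\[
\beta_j(f)=\int_{-\infty}^\infty e^{\lambda_j\tau}\psi_j(\tau)\,d\tau,\qquad 1\le j\le m.
\]
The integrals converge by \eqref{e:source}. If $f=0$ for $t\le-s$, then $\psi=0$ for $\tau\le-\log s$. Undoing the normalization, we obtain
\begin{equation}\label{e:beta}
|\beta(f)|\le Cs^{\mu-\lambda_m}|f|_*\qquad\text{if }f=0\text{ for }t\le-s,\quad 0<s\le T/2.
\end{equation}
In particular, $\beta$ is bounded.

\medskip
\noindent\emph{Step 3: If $\beta(f)=0$, then $|u|\le C\rho^k$.}
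When $\beta(f)=0$ and $j\le m$, we may replace $\int_{-\infty}^\tau$ by $-\int_\tau^\infty$ in \eqref{e:duhamel}. Minkowski's inequality and \eqref{e:source} then give
\begin{equation}\label{e:L2}
\|v(\tau)\|_{L^2_W}
\le C\int_\tau^\infty e^{-\lambda_m(\tau-\tau')-\mu\tau'}d\tau'
+C\int_{-\infty}^\tau e^{-\lambda_{m+1}(\tau-\tau')-\mu\tau'}d\tau'
\le Ce^{-\mu\tau}.
\end{equation}

Let $B$, $b$, and $\Omega$ be as in Lemma \ref{l:barrier}. First consider $z=(x,t)$ with $|x|^2\le2B|t|$, and put $r=c\sqrt{-t}$. On $D_r(z)$ we have $|y|\le\sqrt{2B}+1$, so the Gaussian weight is bounded below there. If $|t|$ is smaller than a fixed constant, then also $\chi=1$ on $D_r(z)$. In that case \eqref{e:L2} and $1+2\mu=k$ give
\[
r^{-n-2}\int_{D_r(z)}u^2\le C|t|^{k},\qquad\text{while}\qquad r^2\sup_{D_r(z)}|f|\le C|t|^{k/2}.
\]
By \eqref{e:local}, $|u(z)|\le C|t|^{k/2}$. For the remaining $t$, this bound follows from \eqref{e:crude}. Thus $|u|\le C\rho^k$ wherever $|x|^2\le2B|t|$.

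On $\Omega$ we have $|x|\le\rho\le2|x|$. So for a large constant $C_1$, the functions $C_1b\pm u$ satisfy $P(C_1b\pm u)\ge0$ on $\Omega$, and they are nonnegative where $|x|^2=2B|t|$ or $t=-T$. For each $t_1<0$, the set $\Omega\cap\{t\le t_1\}$ is compact and $|A|$ is bounded on it. The maximum principle gives $|u|\le C_1b\le C_1\rho^k$ on $\Omega$, which completes this step.

Combining this bound with \eqref{e:schauder}, we have shown that
\begin{equation}\label{e:kernel}
\|u_f\|_{X_k}\le C\|f\|_{k-2}\qquad\text{for all }f\in\ker\beta.
\end{equation}

\medskip
\noindent\emph{Step 4: Removing the conditions.}
Let $Z_0\subset Z$ be the subspace of functions that vanish for all $t$ sufficiently close to $0$. If $f\in Z$, then $(1-\theta_s)f\in Z_0$, and \eqref{e:beta} shows that $\beta(\theta_sf)\to0$ as $s\to0$. So $\beta(Z_0)$ is dense in $\beta(Z)$. These are linear subspaces of $\RR^m$, and therefore
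\[
\beta(Z_0)=\beta(Z).
\]
Choose a linear map $S\colon\beta(Z)\to Z_0$ with $\beta\circ S=\mathrm{Id}$. Its domain is finite-dimensional. Hence $S$ is bounded, and there is $\delta_0\in(0,T/4)$ such that every function in its range vanishes for $t\ge-\delta_0$.

For $f\in Y_{k-2}$, put
\[
\hat f=\theta_{T/2}f-S\beta(\theta_{T/2}f).
\]
Then $\hat f\in\ker\beta$, $\|\hat f\|_{k-2}\le C\|f\|_{k-2}$, and $\hat f=f$ for $t\ge-\delta_0$. By \eqref{e:kernel}, the map $\cG f:=u_{\hat f}$ has the required properties.
\end{proof}

\section{Fixed point argument}\label{s:fixed}

\begin{proof}[Proof of Theorem \ref{thm:forced}]
Since the spectrum of $L$ is discrete, we can fix $k\in(1,2)$ such that $(k-1)/2$ is not an eigenvalue of $-L$. Let $\cG$ and $\delta_0$ be given by Proposition \ref{p:linear}. On the closed ball of radius $\eta\le\eta_0$ in $X_k$, define
\[
\cT(u)=\cG\big(\Phi^\ep[u]-\theta_sE-Q(u)\big).
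\]
Both $Y_0$ and $Y_{2k-3}$ embed in $Y_{k-2}$. So \eqref{e:error} and Lemma \ref{l:nonlinear} give
\[
\|\cT(u)\|_{X_k}\le C(\ep+s^{1/2}+\eta^2),\qquad
\|\cT(u)-\cT(w)\|_{X_k}\le C(\ep+\eta)\|u-w\|_{X_k},
\]
with $C$ independent of $\eta$, $\ep$, and $s$. Choose first $\eta$, and then $\ep$ and $s$, so small that $\cT$ is a contraction of the ball into itself. Let $u$ be its fixed point.

Put $\delta_1=\min\{\delta_0,s/2\}$. For $t\ge-\delta_1$ we have $Pu=\Phi^\ep[u]-E-Q(u)$. By \eqref{e:graph}, this says that
\[
V_u=H_u+\Phi^\ep[u].
\]
Solved for $\partial_tu$, this is a quasilinear equation with smooth coefficients and principal part $(g^{ij}+O(\ep))u_{ij}$. It is parabolic for small $\ep$, so $u$ is smooth for $-\delta_1<t<0$ by the usual bootstrapping of the Schauder estimates. By Lemma \ref{l:nonlinear}, the graphs $M_t'$ of $u$ are closed and embedded, and $|A_u|\le C/\rho$.

It remains to identify the blow-up. Since $|u|\le\eta\rho^k$, we may assume that $|u|\le\rho/2$. Then $\rho(x+u\nu,t)$ is comparable to $\rho(x,t)$. This gives the asserted curvature bound. It also shows that, for each $R$, the part of the flow in $\{\rho\le R\sigma\}$ lies over $\cN\cap\{\rho\le2R\sigma\}$, where $N_t=\Sigma_t$ if $\sigma$ is small. So on any compact subset of $\RR^{n+1}\times(-\infty,0)$, the whole of $\sigma^{-1}M'_{\sigma^2t}$ is the normal graph over $\Sigma_t$ of
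\[
\sigma^{-1}u(\sigma x,\sigma^2t).
\]
As $u\in X_k$, this function is $O(\sigma^{k-1})$ in $C^{2,1/2}_{\rm loc}$. The rescaled flow has force $\Phi^{\ep\sigma}$, so interior estimates bound the higher derivatives uniformly in $\sigma$. Hence $\sigma^{-1}M'_{\sigma^2t}\to\Sigma_t$ locally smoothly with multiplicity one.

The flow $M_t=\ep M'_{t/\ep^2}$, for $-\ep^2\delta_1/2\le t<0$, solves \eqref{e:forced} and has the same blow-up and curvature bound. It lies in $U$ if $\ep$ was chosen small. If $\Sigma$ is nonflat, the convergence shows that $|A|$ is unbounded near the origin as $t\uparrow0$.
\end{proof}

By Section \ref{s:reductions}, this also completes the proofs of Theorems \ref{thm:main}, \ref{thm:riem}, and \ref{thm:rot}.

\section{Prescribing the first-order asymptotics}\label{s:first}

We add the desired eigenmode to the graph and repeat the fixed point argument with a larger weight.

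\begin{proof}[Proof of Theorem \ref{thm:first}]
Put $\kappa=2\lambda+1$ and $J(x,t)=|t|^{\kappa/2}\varphi(x/\sqrt{-t})$. By \eqref{e:rescale}, $PJ=0$ on $\Sigma_t$.

\medskip
\noindent\emph{Step 1: Growth of the eigenfunction.}
We claim that $|\varphi|\le C(1+|y|)^\kappa$. Apply Lemma \ref{l:barrier} with exponent $\kappa$. The barrier is homogeneous and $N_t=\Sigma_t$ near the origin, so \eqref{e:rescale} shows that $b_1=|y|^\kappa-B|y|^{\kappa-2}$ satisfies
\[
b_1>0\quad\text{and}\quad(L+\lambda)b_1\le0\qquad\text{on }\Sigma\cap\{|y|^2\ge2B\}.
\]
Given $R\ge\sqrt{2B}$, choose $C_R$ with $|\varphi|<C_Rb_1$ on $\Sigma\cap\partial B_R$. Let $w=(\pm\varphi-C_Rb_1)_+$ outside $B_R$, and let $w=0$ inside. Then $w\in H^1_W$. Testing the inequality $(L+\lambda)(\pm\varphi-C_Rb_1)\ge0$ against $w$ gives
\[
\|\na w\|^2_{L^2_W}\le\big(\sup|A_\Sigma|^2+\tfrac12+\lambda\big)\|w\|^2_{L^2_W}.
\]
By \eqref{e:moment}, $R^2\|w\|^2_{L^2_W}\le C\|w\|^2_{L^2_W}$ with $C$ independent of $R$. So $w=0$ for large $R$, which proves the claim.

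The claim says that $|J|\le C\rho^\kappa$. The interior Schauder estimates at scale $\rho$, as in Lemma \ref{l:interior}, then give $\chi J\in X_\kappa$. The function $P(\chi J)\in Y_{\kappa-2}$ vanishes in $B_{1/2}$, so it belongs to every $Y_\gamma$.

\medskip
\noindent\emph{Step 2: The fixed point.}
Choose $k\in(\kappa,2\kappa-1)$ such that $\mu=(k-1)/2$ is not an eigenvalue of $-L$. If $\Phi\ne0$, then $\kappa<2$, and we also require $k<2$. Let $\cG$ be given by Proposition \ref{p:linear}, and put $u_0=\ep^{\kappa-1}\chi J$. On the closed ball of radius $\eta$ in $X_k$, consider the map
\[
w\longmapsto\cG\big(\Phi^\ep[u_0+w]-\theta_sE-Pu_0-Q(u_0+w)\big).
\]
If $\ep^{\kappa-1}\le\eta$, then $\|u_0+w\|_{X_\kappa}\le C\eta$. Apply Lemma \ref{l:nonlinear} in $X_\kappa$, noting that $Y_{2\kappa-3}$ embeds in $Y_{k-2}$. We find that the map is bounded by $C(\ep+s^{1/2}+\ep^{\kappa-1}+\eta^2)$ and has Lipschitz constant at most $C(\ep+\eta)$. It therefore has a fixed point $w$ if $\eta$, and then $\ep$ and $s$, are small. As in Section \ref{s:fixed}, the graphs $M'_t$ of $u_0+w\in X_\kappa$ yield a flow $M_t=\ep M'_{t/\ep^2}$ with all the properties in Theorem \ref{thm:forced}.

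Since $J$ is homogeneous of degree $\kappa$, the graph function of $M_t$ over $\Sigma_t\cap B_{\ep/2}$ is
\[
\ep\,(u_0+w)(x/\ep,t/\ep^2)=J(x,t)+O(\rho^k).
\]
Multiplying by $e^{\tau/2}$ gives \eqref{e:first} with $c_0=\ep/2$. The $L^2_W$ statement follows, because polynomials belong to $L^2_W$ and $\|(1-\chi_\tau)\varphi\|_{L^2_W}$ decays faster than any exponential in $\tau$.
\end{proof}

\appendix

\section{Capping off asymptotically conical shrinkers}\label{s:cap}

\begin{proof}[Proof of Lemma \ref{l:cap}]
If $\Sigma$ is closed, take $N_t=\Sigma_t$. Suppose that $\Sigma$ is asymptotically conical.

We first close up the cone. By the Jordan--Brouwer theorem, $\Sigma_t$ is a regular zero set of a smooth function on $\RR^{n+1}$. For small $|t|$, it meets $S^n$ transversally in a hypersurface isotopic to the link $\Lambda$. Hence $\Lambda=h^{-1}(0)$ for a smooth function $h\colon S^n\to\RR$ that has $0$ as a regular value. Choose a smooth function $\vartheta$ on $[0,\infty)$ with $\vartheta=0$ on $[0,4]$, $\vartheta'>0$ on $(4,\infty)$, and $\vartheta(r)\to\infty$ as $r\to\infty$. Define
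\[
N_0=\big\{x\ne0:\ h(x/|x|)-\vartheta(|x|)=0\big\}.
\]
On $N_0$, the defining function has nonzero angular derivative where $|x|\le4$ and nonzero radial derivative where $|x|>4$. So $N_0$ is a smooth, bounded, properly embedded hypersurface of $\RR^{n+1}\setminus\{0\}$. It agrees with $\cC$ in $B_4\setminus\{0\}$.

For small $|t|$, the part of $\Sigma_t$ lying over $\cC\cap\{1/2<|p|<4\}$ is the normal graph of a function $w(p,t)$. This function is smooth up to $t=0$, and $w(\cdot,0)=0$. Since $\Sigma_t$ moves by mean curvature, $\partial_tw(\cdot,0)=H_{N_0}$. Choose $\zeta\in C_c^\infty(B_3)$ with $\zeta=1$ on $B_2$. To form $N_t$, keep the compact part of $\Sigma_t$ bounded by the graph of $w$ over $\{|p|=1\}$, and attach to it the normal graph of
\[
\zeta w+(1-\zeta)\,tH_{N_0}\qquad\text{over }N_0\setminus B_1.
\]
This function is defined on a compact set, is smooth up to $t=0$, and vanishes at $t=0$. Hence, if $T$ is small, $N_t$ is closed and embedded for $-T\le t<0$ and agrees with $\Sigma_t$ in $B_{3/2}$. This gives (1) and (2), and shows that $E=0$ in $B_{3/2}$. At $t=0$, the normal velocity on $N_0\setminus B_1$ is $\zeta H_{N_0}+(1-\zeta)H_{N_0}=H_{N_0}$, which gives (3).
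\end{proof}

\end{document}
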